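\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vs}{\varSigma}
\newcommand{\vd}{\varDelta}
\newcommand{\ovs}{\overline{\varSigma}}
\newcommand{\xvs}{X_\varSigma}
\newcommand{\lvs}{L_\varSigma}
\newcommand{\yvs}{Y_\varSigma}
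\newcommand{\wK}{\widetilde{K}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\prt}{\operatorname{par}}

\begin{document}

\title[Equivariant $K$-theory of toric varieties]
{The equivariant $K$-theory of arbitrary toric varieties,
and the realization of piecewise Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Equivariant $K$-theory, fan, Fano matroid, piecewise Laurent
polynomial, singular toric variety}
\subjclass[2020]{Primary: 55N91; Secondary: 14M25, 19L47, 05B35}

\begin{abstract}
We compute the Atiyah-Segal equivariant $K$-theory of every toric
variety, over the integers and with no restriction on the
singularities. It is the nonequivariant $K$-homology of an explicit
cell complex, whose top-dimensional cycles are the piecewise Laurent
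polynomials on the fan. The same complex computes equivariant algebraic
$K$-theory over any field. We deduce that, in dimension $n\geq2$, every
piecewise Laurent polynomial comes from topological $K$-theory after
multiplication by $(\lfloor n/2\rfloor-1)!$, so that no multiplier is
needed when $n\leq5$. This range is optimal: the Fano matroid provides
a counterexample on a projective sixfold, and also provides
counterexamples for equivariant cobordism and integral cohomology. On
projective toric orbifolds, obstructions of every finite order occur.
Finally, we show that the $K$-theory of a projective toric variety need
not surject onto the operational $K$-theory of Anderson and Payne,
either equivariantly or nonequivariantly.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $T$ be a compact torus of dimension $n$, let $\vs$ be a rational
fan in its Lie algebra, and let $\xvs$ be the associated complex toric
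variety. Our purpose is to determine the equivariant $K$-theory of
$\xvs$ for an arbitrary fan, and to measure how far it departs from
piecewise algebra.

Three topological theories $E_T^*(-)$ appear below. The principal one
is Atiyah-Segal $K$-theory \cite{seg}, taken in its representable form
when the space is not compact. The others are tom Dieck's homotopical
complex cobordism \cite{td} and Borel cohomology with integer
coefficients. We refer to them as $E=K$, $MU$ and $H$. Each cone
$\sigma$ has an isotropy torus $T_\sigma\leq T$, and restriction to
orbits defines a ring homomorphism
\[
\rho_E\colon E_T^*(\xvs)\longrightarrow
P_E(\vs):=\lim_\sigma E_T^*(T/T_\sigma).
\]
Following Harada, Holm, Ray and Williams \cite{hhrw}, the elements of
the target are called \emph{piecewise Laurent polynomials},
\emph{piecewise cobordism forms} and \emph{piecewise polynomials}
respectively. We call such an element \emph{realizable} if it lies in
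the image of $\rho_E$. For a complete fan, a piecewise Laurent
polynomial is realizable exactly when it lists the characters of a
virtual equivariant vector bundle at the fixed points.

Earlier work gives conditions under which $\rho_E$ is an isomorphism.
Bahri, Franz and Ray \cite{bfr} treat $E=H$ for projective varieties
with even cohomology. The cases $E=K$ and $MU$ are established in
\cite{hhrw} for divisive weighted projective spaces and smooth
projective toric varieties. Sarkar and Uma \cite{su} and Uma \cite{uma}
extend the $K$-theory result to further varieties with invariant cell
structures. Holm and Williams \cite{hw} treat smooth fans, fans with
distant singular cones, and all surfaces, on some of which $K^1_T$ is
nonzero; they ask what happens for general fans. On the algebraic side,
Anderson and Payne \cite[Theorem 1.6]{ap} identify piecewise Laurent
polynomials with equivariant operational $K$-theory for every fan. They
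point out that the kernel and image of the map from vector bundles are
unknown in general.

Our description of the general case uses the character lattice $M$ of
$T$. Suppose that $\vs$ is complete, and take one copy of the unit
sphere $S^{n-1}$ for each $u\in M$. Glue the copies labelled $u$ and
$u'$ along every cone on which $u-u'$ vanishes. We call the resulting
cell complex $\lvs$ the \emph{coset complex} of $\vs$.

\begin{thm}\label{main1}
For any complete fan there are isomorphisms
\[
K_T^i(\xvs)\;\cong\;\wK_{n-1-i}(\lvs)\quad\text{and}\quad
P_K^0(\vs)\;\cong\;\wH_{n-1}(\lvs),
\]
under which $\rho_K$ becomes the edge homomorphism from $K$-homology to
top-dimensional homology.
\end{thm}

Theorem \ref{ktheory} gives the full version, which covers all fans and
includes the ring structure.

The closest precedents are algebraic. Vezzosi and Vistoli \cite{vv}
compute equivariant algebraic $K$-theory for smooth fans. Au, Huang and
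Walker \cite{ahw} compute it for affine toric varieties, and recover
the smooth case from a \v{C}ech spectral sequence. L\"owit \cite{low}
detects negative equivariant $K$-groups in singular examples.
Nonequivariantly, there are Totaro's rational calculations, presented
in \cite{gub}, and the spectra attached to toric monoid schemes by
Haesemeyer and Weibel \cite{haw}. The complex $\lvs$ is a cellular
model for the boundary of the conical Lagrangian of Fang, Liu, Treumann
and Zaslow \cite{fltz}, whose correspondence has been lifted to the
sphere spectrum by Bai and Hu \cite{bh}. Its cycles generalize Payne's
branched covers of fans \cite{pay}.

Theorem \ref{main1} turns realizability into a version of Steenrod's
problem \cite{thom}, namely that of lifting a homology class to
$K$-homology. This yields a bound that depends only on the dimension.

\begin{thm}\label{main2}
If $f$ is a piecewise Laurent polynomial on any fan in $\R^n$, with
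$n\geq2$, then $(\lfloor n/2\rfloor-1)!\,f$ is realizable. In
particular, $\rho_K$ is surjective whenever $n\leq5$.
\end{thm}

We prove this as Theorem \ref{bound}, together with an exact criterion
for realizability. An obstruction appears in the first dimension that
the bound allows.

\begin{thm}\label{main3}
Let $\vs$ be the normal fan of the $6$-dimensional base polytope of the
Fano matroid. Then none of $\rho_K$, $\rho_{MU}$ and $\rho_H$ is
surjective.
\end{thm}

Theorem \ref{fano} identifies the unrealizable elements as the
tautological class of the matroid, in the sense of Berget, Eur, Spink
and Tseng \cite{best}, and its second Chern classes. In higher
dimensions there is no uniform bound, even for quotient singularities.

\begin{thm}\label{main4}
As $\xvs$ ranges over projective toric orbifolds, the cokernel of
$\rho_K$ contains elements of every finite order, and the reduced
$K$-theory of every connected finite complex occurs as a direct summand
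of its kernel.
\end{thm}

This follows from Proposition \ref{kernel} and Theorem \ref{orders}.

Theorem \ref{main1} has an analogue for algebraic $K$-theory over any
field, which bears directly on the problem of Anderson and Payne. We
show that every piecewise Laurent polynomial comes from an equivariant
perfect complex when $n\leq4$, and that this fails over $\C$ when
$n=6$. We do not decide the algebraic question for $n=5$, nor whether
the factorial in Theorem \ref{main2} is optimal for $n\geq8$.

Section \ref{coset} introduces the coset complex and expresses it as a
homotopy limit, and Section \ref{eqk} identifies its $K$-homology with
$K_T^*(\xvs)$. The realization criterion occupies Section \ref{real}.
We study the Fano matroid in Section \ref{fanosec} and orbifolds in
Section \ref{orb}, and pass to algebraic $K$-theory in Section
\ref{alg}.

The following conventions apply throughout. Fans are finite, and lie in
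$N\otimes\R\cong\R^n$, where $N$ is dual to $M$ and $n\geq1$. For a
cone $\sigma$, we write $N_\sigma$ for the lattice of points of $N$ in
its span, and $M_\sigma=M/(\sigma^\perp\cap M)$ for the character
lattice of $T_\sigma$. The $1$-dimensional representation with
character $u$ is $\alpha^u$, and its Euler class is $e(\alpha^u)$. Thus
$R(T_\sigma)=\Z[M_\sigma]$, and $P^0_K(\vs)=\lim_\sigma\Z[M_\sigma]$.
The sphere spectrum is $\bS$, and $\bS[Y]$ denotes the suspension
spectrum of $Y_+$. Homology has integer coefficients unless we say
otherwise. Our general references are \cite{cls} for toric varieties
and \cite{may} for equivariant homotopy theory.

\section{The coset complex}\label{coset}

In this section we define $\lvs$ for an arbitrary fan, and describe its
stable homotopy type in terms of the lattices $M_\sigma$.

We call a subfan $\vs\subseteq\ovs$ \emph{full} if every cone $\sigma$
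of $\ovs$ has a largest face belonging to $\vs$; we denote that face by
$\sigma_0$. Any subfan becomes full after star subdivision of the
ambient fan at interior points of the remaining cones, taken in order
of decreasing dimension. Every fan has a completion \cite{ei}, so we
may fix a complete fan $\ovs$ in which $\vs$ is full. If $\vs$ is
complete, then $\ovs=\vs$ and $\sigma_0=\sigma$.

\begin{defn}\label{defl}
The \emph{coset complex} $\lvs$ is the quotient of $S^{n-1}\times M$
that identifies $(v,u)$ with $(v,u')$ whenever $v$ lies in a cone
$\sigma\in\ovs$ and $u-u'$ vanishes on $\sigma_0$.
\end{defn}

So $\lvs$ has one cell of dimension $\dim\sigma-1$ for each nonzero
$\sigma\in\ovs$ and each coset $u\in M_{\sigma_0}$. The group $M$ acts
on it by translation.

\begin{exa}
If $\vs$ is complete and simplicial, then $\lvs$ is a simplicial
complex. Its vertices are the pairs $(v,a)$, where $v$ is the primitive
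vector of a ray and $a\in\Z$. The vertices $(v_1,a_1),\dots,(v_k,a_k)$
span a simplex when the $v_i$ are the distinct generators of a cone and
the equations $\langle u,v_i\rangle=a_i$ have a solution $u\in M$.
\end{exa}

\begin{lem}\label{cycles}
There is an isomorphism $\wH_{n-1}(\lvs)\cong P_K^0(\vs)$ of
$R(T)$-modules.
\end{lem}
\begin{proof}
Orient the maximal cones of $\ovs$ by an orientation of $\R^n$. A
reduced cellular $(n-1)$-cycle is then a family of elements
$f_\sigma\in\Z[M_{\sigma_0}]$, indexed by the maximal cones, that agree
across every wall. Any two maximal cones containing a cone $\tau$ are
joined by a sequence of walls containing $\tau$. So the cycles form the
limit of the groups $\Z[M_{\sigma_0}]$ over $\ovs$. An element of this
limit is determined by its components on $\vs$, which may be any
compatible family.
\end{proof}

We now lift Lemma \ref{cycles} to spectra. Define
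\begin{equation}\label{defy}
\yvs\;:=\;\holim_{\sigma\in\vs}\bS[M_\sigma].
\end{equation}
Addition in the lattices $M_\sigma$ makes $\yvs$ a commutative ring
spectrum, which receives a ring map from $\bS[M]$. We write $S\lvs$ for
the unreduced suspension of $\lvs$, based at one pole.

\begin{prop}\label{duality}
There is an equivalence $S^n\wedge\yvs\simeq\bS\wedge S\lvs$ that
commutes with translation by elements of $M$. For each maximal cone
$\sigma$ of $\ovs$, it identifies the projection to
$S^n\wedge\bS[M_{\sigma_0}]$ with the collapse onto the cells labelled
by $\sigma$.
\end{prop}
\begin{proof}
By fullness, $\sigma\mapsto\bS[M_{\sigma_0}]$ is the homotopy right Kan
extension to $\ovs$ of the diagram in \eqref{defy}. Its homotopy limit
is therefore $\yvs$.

Let $F$ be any contravariant diagram of spectra on $\ovs$. Let
$\sigma^+\subseteq S^n$ be the one-point compactification of $\sigma$,
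and let $\varPhi(F)$ be the homotopy coend of the spectra
$\sigma^+\wedge F(\sigma)$. It has a finite filtration whose quotients
are wedges of the spectra $S^{\dim\sigma}\wedge F(\sigma)$. The diagram
$\sigma\mapsto\sigma^+$ is cellular, with one free cell for each cone,
so the ordinary coend may be used whenever $F$ comes from pointed sets.
For the constant diagram at $A$ we have $\varPhi(A)\simeq S^n\wedge A$.
The canonical map from the constant diagram at $\holim F$ to $F$
therefore induces a natural map
\begin{equation}\label{assembly}
S^n\wedge\holim F\longrightarrow\varPhi(F).
\end{equation}
Its composite with the projection to the top filtration quotient is
given by the maps $\holim F\to F(\sigma)$, for $\sigma$ maximal.

We claim that \eqref{assembly} is an equivalence. Consider first the
diagram $F_{\tau,A}$ that equals $A$ on the cones containing $\tau$,
and is trivial elsewhere. It is right Kan extended from $\tau$, so its
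homotopy limit is $A$. In this case \eqref{assembly} is the smash
product of $A$ with the map that collapses the complement in $S^n$ of
the open star of $\tau$. The open star is star-shaped about any point
in the relative interior of $\tau$. Its complement is therefore a
subcomplex that contracts radially to $\infty$, and the collapse is an
equivalence.

For general $F$, choose $\tau$ minimal such that $F(\tau)$ is
nontrivial, and form the fibre of $F\to F_{\tau,F(\tau)}$. The upward
closure of its support is strictly smaller than that of $F$. Both sides
of \eqref{assembly} preserve fibre sequences, so the claim follows by
induction.

Finally, take $F(\sigma)=\bS[M_{\sigma_0}]$. The coend of the spaces
$\sigma^+\wedge(M_{\sigma_0})_+$ has one point over $\infty$, and one
over $0$ because $M_{\{0\}}=0$. Over each sphere centred at $0$ it is a
copy of $\lvs$. Hence it is $S\lvs$.
\end{proof}

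In particular, the stable homotopy type of $\lvs$ does not depend on
the choice of $\ovs$.

\section{Equivariant $K$-theory}\label{eqk}

Let $\mathbf{K}_T$ be the $T$-spectrum that represents Atiyah-Segal
$K$-theory. For a $T$-space $Y$, write $K_T(Y)$ for the spectrum of
equivariant maps from $Y_+$ to $\mathbf{K}_T$. There is an equivariant
homotopy equivalence $\xvs\simeq\hocolim_\sigma T/T_\sigma$; see
\cite{wzz}, \cite{fra} and \cite[Section 4]{hhrw}. Hence
\begin{equation}\label{holimk}
K_T(\xvs)\;\simeq\;\holim_\sigma K_T(T/T_\sigma).
\end{equation}
Each term on the right is a wedge of copies of $K$, indexed by
$M_\sigma$. To compute the homotopy limit, we need this splitting to
hold coherently across the diagram.

\begin{lem}\label{natural}
As $G$ ranges over the subtori of $T$, the diagrams of spectra
$K\wedge\bS[\widehat G]$ and $K_T(T/G)$ are equivalent, where
$\widehat G$ denotes the character lattice. The equivalence preserves
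products up to a homotopy that is natural in $G$.
\end{lem}
\begin{proof}
Let $\cU$ be the sum of countably many copies of every irreducible
representation of $T$. For $\chi\in\widehat G$, let $\cU_\chi$ be the
subspace on which $G$ acts by $\chi$, and put
\[
S_G\;:=\;\coprod_{\chi\in\widehat G}S(\cU_\chi).
\]
If $G'\leq G$, then inclusion of unit spheres gives a map
$S_G\to S_{G'}$. The spheres are contractible, so the projection
$S_G\to\widehat G$ is a natural homotopy equivalence.

The tautological line bundle on the projective space $\bP(\cU)$ defines
an equivariant map from $\bP(\cU)_+$ to $\mathbf{K}_T$. Fix its
$K$-linear extension $K\wedge\bP(\cU)_+\to\mathbf{K}_T$. Compose this
with the maps $T/G\times S_G\to\bP(\cU)$ given by $(tG,v)\mapsto[tv]$,
and take adjoints. We obtain maps
\[
K\wedge\bS[S_G]\longrightarrow K_T(T/G)
\]
that are strictly natural in $G$. The component $S(\cU_\chi)$ is sent
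to the class of the line bundle $T\times_G\chi$. These classes form a
$K^*$-basis of $K_T^*(T/G)$, so each map is an equivalence.

An equivariant isometry $\cU\otimes\cU\cong\cU$ gives natural pairings
$S_G\times S_G\to S_G$ that cover addition in $\widehat G$. Under the
corresponding pairing on $\bP(\cU)$, the tautological bundle pulls back
to the external product of two copies of itself. The two resulting maps
to $\mathbf{K}_T$ are therefore equivariantly homotopic, and one choice
of homotopy serves for every $G$.
\end{proof}

For a CW-complex $W$ of dimension at most $d$, the \emph{edge
homomorphism} $\wK_d(W)\to\wH_d(W)$ is obtained by collapsing the
$(d-1)$-skeleton, and reading the resulting class as a cellular
$d$-cycle.

\begin{thm}\label{ktheory}
For any fan $\vs$:
\begin{enumerate}
\item[{\bf 1.}]
$K_T^*(\xvs)$ is isomorphic to $K_{-*}(\yvs)$ as a graded
$K_T^*$-algebra;
\item[{\bf 2.}]
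$K_T^i(\xvs)$ is isomorphic to $\wK_{n-1-i}(\lvs)$ as an $R(T)$-module,
for every $i$;
\item[{\bf 3.}]
in degree zero, $\rho_K$ corresponds to the edge homomorphism
$\wK_{n-1}(\lvs)\to\wH_{n-1}(\lvs)$.
\end{enumerate}
\end{thm}
\begin{proof}
Smashing with $K$ commutes with homotopy limits over finite posets. So
\eqref{holimk} and Lemma \ref{natural} give an equivalence
$K_T(\xvs)\simeq K\wedge\yvs$, which preserves products on homotopy
groups. Naturality with respect to the inclusions $T_\sigma\leq T$
shows that it also preserves the maps from $K_T^*$. This proves
{\bf 1}. Parts {\bf 2} and {\bf 3} follow from the two assertions of
Proposition \ref{duality}, together with Lemma \ref{cycles}.
\end{proof}

\begin{cor}
For any fan there are isomorphisms
\[
K_T^i(\xvs)\otimes\Q\;\cong\;
\bigoplus_{j\in\Z}\wH_{n-1-i+2j}(\lvs;\Q).
\]
If $\wH_j(\lvs)=0$ for all $j<n-1$, then $\rho_K$ is an isomorphism.
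\end{cor}
\begin{proof}
Apply the Chern character and the Atiyah-Hirzebruch spectral sequence
to $\lvs$.
\end{proof}

\begin{exa}
For a complete fan in $\R^2$, the complex $\lvs$ is a graph. Its
components correspond to the cosets of the sublattice $M'\leq M$
generated by the primitive normals to the rays. Hence
$K^0_T(\xvs)\cong P_K^0(\vs)$, and $K_T^1(\xvs)$ is free abelian of
rank $[M:M']-1$. This recovers the criterion of Holm and Williams
\cite{hw}: the map $\rho_K$ is an isomorphism exactly when the
primitive vectors of the rays span $N$.
\end{exa}

\section{Realization}\label{real}

From now on we regard piecewise Laurent polynomials as cycles on
$\lvs$. Their realizability is governed by integrality conditions on
the Chern character.

Let $W$ be a finite complex of dimension at most $d$. We write
$F(W)\leq\wK^d(W)$ for the group of classes $\eta$ whose Chern
character $ch(\eta)$ lies entirely in $\wH^d(W;\Q)$.

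\begin{lem}\label{lift}
A class $x\in\wH_d(W)$ lies in the image of the edge homomorphism if
and only if $\langle ch(\eta),x\rangle$ is an integer for every
$\eta\in F(W)$.
\end{lem}
\begin{proof}
If $\zeta\in\wK_d(W)$ has image $x'$, then $x'$ is the top component of
$ch(\zeta)$. So $\langle\eta,\zeta\rangle=\langle ch(\eta),x'\rangle$
for every $\eta\in F(W)$, and the condition is necessary.

Conversely, the quotient $\wK^d(W)/F(W)$ is finitely generated and
torsion free, so $F(W)$ is a direct summand. The integer-valued
functional $\langle ch(-),x\rangle$ therefore extends from $F(W)$ to
$\wK^d(W)$. By the universal coefficient theorem \cite{yos}, the map
$\wK_d(W)\to\Hom(\wK^d(W),\Z)$ is surjective, so the extension is given
by some $\zeta$. Its image $x'$ agrees with $x$ on $ch(F(W))$, which
spans $\wH^d(W;\Q)$. Since $\wH_d(W)$ is torsion free, $x'=x$.
\end{proof}

\begin{thm}\label{bound}
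Let $\vs$ be any fan in $\R^n$, with $n\geq2$, and let
$f\in P_K^0(\vs)$. Then:
\begin{enumerate}
\item[{\bf 1.}]
$f$ is realizable if and only if it is supported on a finite subcomplex
$W\subset\lvs$ for which $\langle ch(\eta),f\rangle$ is an integer for
every $\eta\in F(W)$;
\item[{\bf 2.}]
$(\lfloor n/2\rfloor-1)!\,f$ is realizable.
\end{enumerate}
\end{thm}
\begin{proof}
Every $K$-homology class of $\lvs$ comes from a finite subcomplex. So
{\bf 1} follows from Theorem \ref{ktheory} and Lemma \ref{lift}, with
$d=n-1$.

For {\bf 2}, put $j=\lfloor n/2\rfloor$, and let $W$ be any finite
subcomplex supporting $f$. Then $d$ is $2j$ or $2j-1$. Accordingly, we
view $\eta\in F(W)$ as a virtual bundle on $W$ or on its suspension,
with $ch_i(\eta)=0$ for $i<j$. Newton's identities show that
$c_1(\eta),\dots,c_{j-1}(\eta)$ vanish rationally, and then that
\[
(j-1)!\,ch_j(\eta)\;=\;(-1)^{j-1}c_j(\eta).
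\]
The right hand side is an integral class, so $(j-1)!\,f$ satisfies the
condition in {\bf 1}.
\end{proof}

Factorials of the same size occur in Rozhdestvenskii's work on
Steenrod's problem \cite{roz}.

Our unrealizable elements all arise from Payne's multivalued piecewise
linear functions \cite{pay}, which we use in the following form.

\begin{defn}
A \emph{multivalued character} of degree $m$ on $\vs$ assigns to each
cone $\sigma$ a multiset $\{u_1,\dots,u_m\}$ in $M_\sigma$, compatibly
with restriction to faces.
\end{defn}

Such an assignment determines the piecewise Laurent polynomial
$\sum_i\alpha^{u_i}$. More generally, every symmetric polynomial in the
Euler classes $e(\alpha^{u_i})$ determines an element of $P_E(\vs)$.
The natural transformation
\begin{equation}\label{thommap}
MU_T^*(-)\longrightarrow MU^*(ET\times_T-)\longrightarrow H_T^*(-)
\end{equation}
is multiplicative and preserves Euler classes. So if such an element is
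not realizable for $E=H$, then it is not realizable for $E=MU$.

\section{The Fano sixfold}\label{fanosec}

In this section we show that the range $n\leq5$ of Theorem \ref{main2}
cannot be extended.

Label the points of the Fano plane by $\Z/7$, so that its lines are
$\ell_i=\{i,i+1,i+3\}$. A \emph{basis} is a set of three points that is
not a line. Let $P\subset\R^7$ be the convex hull of the $28$ vectors
$\sum_{b\in B}e_b$, as $B$ ranges over the bases. After translation,
$P$ is a $6$-dimensional lattice polytope for
$M=\{u\in\Z^7:\sum u_b=0\}$. Let $\vs$ be its inner normal fan, and
write $X=\xvs$.

The vertices of $P$ are the bases, and each edge exchanges a single
point $b$ for a point $c$ \cite{ggms}. The character $e_c-e_b$ vanishes
on the normal cone of every face containing that edge. So the multisets
\begin{equation}\label{taut}
\{e_b-e_0:b\in B\}
\end{equation}
on the maximal cones define a multivalued character of degree $3$. Let
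$f\in P^0_K(\vs)$ be the associated piecewise Laurent polynomial. Up to
duality and a twist by a character, it is the tautological class of
\cite{best}; the Chern classes of such elements on the normal fan are
also used by Larson and Partida \cite{lp}. For $E=MU$ or $H$, let
$g_E\in P_E^4(\vs)$ be the second elementary symmetric polynomial in
the Euler classes of \eqref{taut}.

\begin{thm}\label{fano}
None of $f$, $g_{MU}$ and $g_H$ is realizable. The class of $f$ in the
cokernel of $\rho_K$ has order exactly $2$.
\end{thm}

All three assertions of unrealizability reduce to one statement about
ordinary cohomology. Since $P$ has vertices in $\{0,1\}^7$ and edges
parallel to the vectors $e_c-e_b$, its $2$-faces are of three types:
\begin{enumerate}
\item[{\bf 1.}]
triangles \emph{of the first kind}, with vertices $abc$, $abc'$,
$abc''$;
\item[{\bf 2.}]
triangles \emph{of the second kind}, with vertices $abc$, $abd$, $acd$;
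\item[{\bf 3.}]
squares, with vertices $abc$, $ab'c$, $ab'c'$, $abc'$.
\end{enumerate}
The invariant surface $V_F\subset X$ of such a face $F$ is $\C P^2$ or
$\C P^1\times\C P^1$. Put $\kappa(F)=0$ for triangles of the first
kind, and $\kappa(F)=1$ otherwise.

\begin{prop}\label{parity}
There is no class $\theta\in H^4(X)$ such that
$\langle\theta,[V_F]\rangle\equiv\kappa(F)\bmod2$ for every $2$-face
$F$.
\end{prop}

We prepare for the proof with a lemma that holds for every lattice
polytope. For a face $F$, let $M(F)\leq M$ be the lattice of vectors
parallel to $F$, and let $N(F)$ be its dual. We write $\delta$ for the
cellular coboundary of the polytope.

\begin{lem}\label{cocycle}
Let $X$ be the toric variety of a lattice polytope $P$, and let
$\theta\in H^4(X)$. There is a cellular cocycle $\mu\in C^3(P;M)$ such
that $\mu(G)\in M(G)$ for every $3$-face $G$, and
\[
\langle\mu(G),z\rangle\;\equiv\;\sum_F\langle\theta,[V_F]\rangle
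\mod2
\]
for every $z\in N$. The sum runs over the $2$-faces $F\subset G$ for
which $z$ takes an odd value on $M(F)$.
\end{lem}
\begin{proof}
The variety $X$ is a quotient of $P\times T$, in which the orbit over
an interior point of $F$ is the torus $(N(F)\otimes\R)/N(F)$. This
torus is weakly equivalent to the bar construction $BN(F)$, naturally
in $F$, by way of the Borel construction for the action of $N(F)$ on
$N(F)\otimes\R$. Replacing each torus by $BN(F)$ gives a cellular model
of $X$. Its cochains form the double complex
\[
C^{p,q}\;=\;\bigoplus_{\dim F=p}C^q(N(F);\Z)
\]
of normalized group cochains. One differential is the group coboundary
$d$. The other is $\delta$, combined with pullback along the
restrictions $N(G)\to N(F)$ for $F\subset G$.

Represent $\theta$ by components $\theta_p\in C^{p,4-p}$, choosing
signs so that $\delta\theta_p=d\theta_{p+1}$. We have $\theta_0=0$ by
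normalization. Since $H^3(B\Z)=0$, we may subtract a coboundary to
arrange that $\theta_1=0$. The component $\theta_F$ of $\theta_2$ at a
$2$-face $F$ is then a group cocycle on $N(F)\cong\Z^2$. Its class is
$k_F$ times the class of the generating cocycle $(x,y)\mapsto x_1y_2$,
where $k_F=\pm\langle\theta,[V_F]\rangle$.

Let $q(x)=x_1x_2+x_1+x_2$, which is odd exactly when $x\not\equiv0$
modulo $2$. Then
\[
2x_1y_2\;=\;\det(x,y)-dq(x,y).
\]
Hence $2\theta_F=k_F\det-d\phi_F$, for a function
$\phi_F\colon N(F)\to\Z$ that is congruent to $k_Fq$ modulo $2$. Define
\[
\mu\;:=\;2\theta_3+\delta\phi\;\in\;C^{3,1}.
\]
On each $3$-face $G$, the cochain $d\mu$ is a signed sum of the forms
$k_F\det$, and is therefore antisymmetric. It is also symmetric, being
the coboundary of a $1$-cochain on an abelian group. So it vanishes,
and $\mu(G)$ lies in $\Hom(N(G),\Z)=M(G)$. Furthermore,
$\delta\mu=2d\theta_4=0$, because $d$ vanishes on $0$-cochains.
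Reducing the definition of $\mu$ modulo $2$ gives the required
congruence.
\end{proof}

The next argument is a topological counterpart of the sign obstruction
that prevents the Fano matroid from being represented outside
characteristic $2$; compare the Tutte group of Dress and Wenzel
\cite{dw}.

\begin{proof}[Proof of Proposition \ref{parity}]
Suppose that $\theta$ exists, and let $\mu_b\in C^3(P;\Z)$ be the
coordinates of the cocycle in Lemma \ref{cocycle}. Let $\epsilon_b(F)$
equal $\kappa(F)$ if the coordinate $x_b$ varies on $F$, and $0$
otherwise. Taking $z=x_b$ in the lemma gives
$\mu_b\equiv\delta\epsilon_b$ modulo $2$. We derive a contradiction in
four steps.

\emph{Step 1: normalization.} As $P$ is contractible,
$\mu_b=\delta\omega_b$ for some $\omega_b\in C^2(P;\Z)$. The difference
$\omega_b-\epsilon_b$ is a cocycle modulo $2$, so after adding an
integral coboundary we may assume that $\omega_b\equiv\epsilon_b$. For
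a set $C$ of points, write $\omega_C=\sum_{b\in C}\omega_b$. Since
$\mu(G)\in M(G)$, we have the following property:
\begin{equation}\label{closed}
\text{$\omega_C$ is a cocycle on every face on which
$\textstyle\sum_{b\in C}x_b$ is constant.}
\end{equation}
In particular, $\omega_b$ is an even cocycle on the two disjoint faces
$x_b=0$ and $x_b=1$. We subtract twice a coboundary so that it vanishes
on both. Then $\omega_b(F)=0$ unless $x_b$ varies on $F$.

By \eqref{closed}, the sum $\omega=\sum_b\omega_b$ equals
$\delta\gamma$ for some $\gamma\in C^1(P;\Z)$. Three coordinates vary
on a triangle and four on a square, so $\omega$ is odd exactly on
triangles of the second kind. Order the points as $0<1<\dots<6$, and
let $\prt(a,b,c)\in\Z/2$ be the parity of the permutation that sorts
$(a,b,c)$. Consider the mod $2$ cochain whose value on the edge from
$abc$ to $abc'$ is
\begin{equation}\label{sign}
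\prt(a,b,c)+\prt(a,b,c').
\end{equation}
In its coboundary, each vertex of a triangle of the first kind
contributes $0$, and each vertex of any other $2$-face contributes $1$.
So that coboundary is the reduction of $\omega$. After adding an
integral coboundary, we may therefore assume that $\gamma$ reduces to
\eqref{sign}.

\emph{Step 2: a function for each line.} Write $a\to b$ when
$b-a\in\{1,2,4\}$. This defines a tournament on $\Z/7$ in which every
line is a directed cycle.

For a line $\ell$, the bases with two points on $\ell$ are the vertices
of the facet $P_\ell\cong\vd^2\times\vd^3$ on which
$\sum_{b\in\ell}x_b=2$. Call an edge of $P_\ell$ \emph{outer} if it
changes the point outside $\ell$. The outer edges are those of three
disjoint tetrahedra, one for each pair of points on $\ell$.

Let $\bar\ell$ be the complement of $\ell$. By \eqref{closed},
$\omega_{\bar\ell}$ is a cocycle on $P_\ell$. It vanishes on the four
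disjoint triangles $\vd^2\times\{c\}$. It is even on the other
triangles, which are of the first kind, and on the squares, where
exactly two coordinates in $\bar\ell$ vary. The second cohomology of
$P_\ell$ relative to the four triangles is zero. So
$\omega_{\bar\ell}=2\delta\beta_\ell$ on $P_\ell$, for an integral
cochain $\beta_\ell$ supported on the outer edges.

On each of the three tetrahedra we have $\omega_{\bar\ell}=\omega$, so
$\gamma-2\beta_\ell$ is a cocycle there. Hence there is an
integer-valued function $\nu_\ell$ on the vertices of $P_\ell$ such
that
\begin{equation}\label{potential}
\delta\nu_\ell\;=\;\gamma-2\beta_\ell\quad\text{on every outer edge.}
\end{equation}
By \eqref{sign}, we may choose the additive constant on each
tetrahedron so that $\nu_\ell(abc)\equiv\prt(a,b,c)$ whenever
$a,b\in\ell$ and $a\to b$.

Suppose that the basis $B=abc$ has $a,b\in\ell$ and $a,c\in\ell'$.
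Interchanging two entries changes $\prt$, so this normalization gives
\begin{equation}\label{odd}
\text{$\nu_\ell(B)-\nu_{\ell'}(B)$ is odd if and only if $a$ is a
source or a sink of $B$.}
\end{equation}

\emph{Step 3: a congruence for each pair of lines.} Let
$\ell=\{a,b,b'\}$ and $\ell'=\{a,c,c'\}$, labelled so that
$b'\to a\to b$ and $c'\to a\to c$. Then $P_\ell\cap P_{\ell'}$ is the
square with vertices $abc$, $ab'c$, $ab'c'$, $abc'$. On this square
$\omega=\omega_{\bar\ell}+\omega_{\bar\ell'}$, so
$\gamma-2\beta_\ell-2\beta_{\ell'}$ sums to zero around its boundary.
Each of its edges is outer for exactly one of the two lines. Writing
$D=\nu_\ell-\nu_{\ell'}$, we deduce from \eqref{potential} that
\[
D(abc)-D(ab'c)+D(ab'c')-D(abc')\;=\;0.
\]
The two terms with negative signs are even, by \eqref{odd}. Therefore
\begin{equation}\label{modfour}
\sum_{B\in P_\ell\cap P_{\ell'}}
\big(\nu_\ell(B)-\nu_{\ell'}(B)\big)\;\equiv\;0\mod4.
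\end{equation}

\emph{Step 4: summation.} Add the congruences \eqref{modfour} over the
$21$ pairs $(\ell_i,\ell_j)$ with $i\to j$, and collect the terms
belonging to each basis $B$. The three sides of $B$ have indices that
form a triangle in the tournament. If that triangle is cyclic, then $B$
contributes $0$. If it has source $i$ and sink $j$, then $B$
contributes $2(\nu_{\ell_i}(B)-\nu_{\ell_j}(B))$. By \eqref{odd}, the
contribution modulo $4$ is determined by the tournaments on points and
indices, and it is zero whenever $B$ itself is cyclic.

There are $7\cdot\binom32=21$ triples of points that are not cyclic,
and all of them are bases. They are permuted transitively by the group
generated by $x\mapsto x+1$ and $x\mapsto2x$. These maps send $\ell_i$
to $\ell_{i+1}$ and $\ell_{2i-1}$ respectively, and so preserve both
tournaments. It thus suffices to examine $B=\{0,1,2\}$. Its sides are
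$\ell_6$, $\ell_0$ and $\ell_1$, whose indices have source $6$ and sink
$1$. The lines $\ell_6=\{6,0,2\}$ and $\ell_1=\{1,2,4\}$ meet at $2$,
which is the sink of $B$. So $B$ contributes $2$ modulo $4$.

The total is therefore $21\cdot2\equiv2$ modulo $4$, which contradicts
\eqref{modfour}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
If $\xi\in K^0_T(X)$ realizes $f$, then its second equivariant Chern
class realizes $g_H$. By \eqref{thommap}, a realization of $g_{MU}$
also yields one of $g_H$. So suppose that some class in $H^4_T(X)$
realizes $g_H$, and let $\theta$ be its image in $H^4(X)$.

Write $y_b\in H^2(BT)$ for the Euler class of $e_b-e_0$. By the
localization formula on the smooth surface $V_F$, the number
$\langle\theta,[V_F]\rangle$ is the sum, over the vertices of $F$, of
$g_H$ divided by the product of the two edge weights. For a square,
this is
\[
\frac{y_by_c-y_{b'}y_c+y_{b'}y_{c'}-y_by_{c'}}
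{(y_{b'}-y_b)(y_{c'}-y_c)}\;=\;1.
\]
For a triangle it is a second divided difference. On a triangle of the
first kind, $g_H$ has degree one in the variable that changes, so the
result is $0$. On a triangle of the second kind, $g_H$ equals
$s_2-s_1y+y^2$, where $y$ is the omitted variable and $s_1,s_2$ are
elementary symmetric polynomials in $y_a,y_b,y_c,y_d$; so the result is
$1$. Thus $\langle\theta,[V_F]\rangle=\kappa(F)$ for every $F$,
contrary to Proposition \ref{parity}.

Finally, $2f$ is realizable by Theorem \ref{bound}.
\end{proof}

\section{Toric orbifolds}\label{orb}

We now prove Theorem \ref{main4}. Our examples begin as incomplete
simplicial fans, and we compactify them by a relative form of the usual
algorithm for toric resolution.

\begin{lem}\label{extend}
Let $\vd$ be a subfan of a simplicial polytopal fan. Then $\vd$ is a
full subfan of a simplicial polytopal fan $\vs$ that admits retractions
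$N_\sigma\to N_{\sigma_0}$, compatible with inclusions of faces.
Consequently every multivalued character on $\vd$ extends to $\vs$, and
$Y_\vd$ is a retract of $\yvs$.
\end{lem}
\begin{proof}
Star subdivision preserves the class of simplicial polytopal fans
\cite[\S11.1]{cls}, so we may assume that $\vd$ is full. Suppose that
some cone, with primitive generators $v_i$, contains a lattice point
$w=\sum t_iv_i$ such that $0\leq t_i<1$ for all $i$, and $t_i\neq0$ for
some ray $v_i$ outside $\vd$. Star subdivision at $w$ leaves $\vd$
unchanged and full. It replaces each maximal cone containing $w$ by
finitely many cones of smaller multiplicity, so the process terminates.

In the final fan, $N_\sigma$ is the direct sum of $N_{\sigma_0}$ and
the groups $\Z v_i$, for the rays $v_i$ of $\sigma$ outside $\vd$.
Sending those $v_i$ to zero defines the retractions. Their duals
$M_{\sigma_0}\to M_\sigma$ are natural in $\sigma$, and are the
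identity on $\vd$. Both consequences follow.
\end{proof}

\begin{prop}\label{kernel}
For any connected finite simplicial complex $Q$, there is a projective
toric orbifold for which $\wK^*(Q)$ is a direct summand of the kernel
of $\rho_K$.
\end{prop}
\begin{proof}
Let $Q$ have vertices $1,\dots,s$, and put $v_i=e_0+2e_i$ in
$N=\Z^{s+1}$. Let $\vd$ consist of the zero cone and the cones spanned
by $\{v_i:i\in I\}$, for the simplices $I$ of $Q$. It is a subfan of
the fan of orthants for the basis $e_0,v_1,\dots,v_s$ of $\R^{s+1}$, so
Lemma \ref{extend} provides a fan $\vs$.

For every nonzero $\sigma\in\vd$, the parity of $\langle u,e_0\rangle$
equals that of $\langle u,v_i\rangle$ for each ray of $\sigma$, and so
defines a map $M_\sigma\to\Z/2$. The characters $0$ and $e_0^*$ give a
natural section of sets. Hence the diagram $\bS[M_\sigma]$ on $\vd$ has
a retract that equals $\bS$ on the nonzero cones, and is trivial on the
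zero cone. This retract is right Kan extended from the face poset of
$Q$, so its homotopy limit is the Spanier-Whitehead dual of $Q_+$.

By Theorem \ref{ktheory}, $K^*(Q)$ is therefore a summand of
$K_T^*(\xvs)$. The splitting is induced by maps of diagrams, so it is
compatible with $\rho_K$. On this summand $\rho_K$ is restriction to a
point of $Q$, whose kernel is $\wK^*(Q)$.
\end{proof}

For the cokernel we exploit the quotient map
\[
\pi\colon V:=(\C P^1)^m\longrightarrow V/\fS_m\cong\C P^m,
\]
which has degree $m!$. We first encode it in a diagram of tori. In the
next lemma, $E_*$ denotes either $K_0$ or $H_{2m}$.

\begin{lem}\label{diagram}
For each $m\geq2$ there exist a finite poset $\cP$, an order-preserving
family of nontrivial subtori $T_a\leq T^r$ indexed by $a\in\cP$, and
compatible multisets of $m$ characters of the $T_a$, with the following
property. Let $g_a$ be the product of the Euler classes of the
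characters at $a$. For each choice of $E$, there are classes
$\zeta_a\in E_*(BT_a)$ and an integer $D>0$ such that
\begin{enumerate}
\item[{\bf 1.}]
$\sum_a\zeta_a$ is divisible by $D$ in $E_*(\hocolim_\cP BT_a)$;
\item[{\bf 2.}]
$\sum_a\langle g_a,\zeta_a\rangle=\pm D/m!$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bP_r=\C P^{r-1}$, with its standard action of $T^r$, and let
$\bP_r^{\geq}$ be the simplex of points with nonnegative real
coordinates. Using the diagonal action, define
\[
\widetilde Z_r\;:=\;T^r\cdot(\bP_r^{\geq})^m\;\subset\;\bP_r^m
\quad\text{and}\quad Z_r\;:=\;\widetilde Z_r/\fS_m.
\]
Note that $\widetilde Z_r$ contains every $m$-tuple of points whose
coordinate supports are disjoint.

We claim that the inclusion $\widetilde Z_\infty\subset(\C P^\infty)^m$
is a weak equivalence. Regard $\C^r$ as the $0$th of the $m+1$ blocks
of $\C^{r(m+1)}$. For $0\leq s\leq1$, send a tuple $(x_i)$ to the tuple
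whose $i$th member has $(1-s)x_i$ in block $0$ and $sx_i$ in block $i$.
This homotopy carries $\widetilde Z_r$ into $\widetilde Z_{r(m+1)}$ at
all times, and carries the whole of $\bP_r^m$ there when $s=1$. So the
relative homotopy groups vanish in the limit, as claimed.

The fixed points of a subgroup of $\fS_m$ form a pair of the same kind,
with $m$ replaced by the number of orbits of the subgroup. The
inclusion is therefore a weak $\fS_m$-equivalence. By the equivariant
Whitehead theorem, the standard map $V\to(\C P^\infty)^m$ deforms to an
$\fS_m$-map $V\to\widetilde Z_\infty$. Now let
$j\colon V\to\widetilde Z_r$ be the $T^r$-equivariant map that places
the $i$th factor in coordinates $2i-1$ and $2i$. The two maps are
homotopic in $(\C P^\infty)^m$, and hence in $\widetilde Z_\infty$. By
compactness, we may fix $r$ so that
\begin{equation}\label{factor}
\text{the composite $V\xrightarrow{\;j\;}\widetilde Z_r\to Z_r$ factors
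through $\pi$ up to homotopy.}
\end{equation}

The subspace $Q=(\bP_r^\geq)^m/\fS_m$ meets each orbit of $Z_r$ exactly
once. An element of $T^r$ cannot carry one nonnegative point to a
different one. So the stabilizer of $\{x_1,\dots,x_m\}\in Q$ is the
subtorus of elements that are constant on the support of each $x_i$.
These $m$ constant values form a multiset of characters of the
stabilizer. Triangulate $Q$ so that the multiset of supports is
constant on each open simplex, and let $\cP$ be the poset of simplices
under reverse inclusion. Supports can only shrink on passing to a face.
We therefore obtain an order-preserving family of tori $T_a$ with
compatible multisets, and $Z_r=\hocolim_\cP T^r/T_a$. The Borel
construction on $Z_r$ is $\hocolim_\cP BT_a$.

Let $\zeta\in E_*(\C P^m)$ be the fundamental class. Since $\pi_*$ is
rationally surjective, $D\zeta=\pi_*\zeta'$ for some $D>0$ and
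$\zeta'\in E_*(V)$. The top-dimensional component of $\zeta'$ in
rational homology is $(D/m!)[V]$. Rational equivariant cohomology of
$V$ injects into that of its fixed points. Dually, after multiplying
$D$ and $\zeta'$ by a common integer, we may write the image of
$\zeta'$ in $E_*(ET^r\times_{T^r}V)$ as a sum of classes
$\zeta_a\in E_*(BT^r)$, one for each fixed point. These fixed points
map to vertices $a$ of $Q$, and we put $\zeta_a=0$ for all other $a$.

Property {\bf 1} follows from \eqref{factor}. At the fixed points of
$V$, the $g_a$ are the restrictions of the product $g$ of the
equivariant Euler classes of the $m$ tautological line bundles.
Nonequivariantly, $g$ is a generator supported on the top cell of $V$.
So $\sum_a\langle g_a,\zeta_a\rangle=\langle g,\zeta'\rangle=\pm D/m!$,
which is {\bf 2}.
\end{proof}

\begin{thm}\label{orders}
For each $m\geq2$ there is a simplicial polytopal fan $\vs$, with a
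multivalued character $\{u_1,\dots,u_m\}$, that has the following
property for $E=K$, $MU$ and $H$. If
$k\,e(\alpha^{u_1})\cdots e(\alpha^{u_m})$ is realizable for an integer
$k$, then $m!$ divides $k$.
\end{thm}
\begin{proof}
By \eqref{thommap} it suffices to treat $K$ and $H$. We approximate the
diagram of Lemma \ref{diagram} by simplicial cones.

Let $A_a\leq\Z^r$ be the cocharacter lattice of $T_a$, and choose a
basis $S_a$ for it. Let $S$ be the disjoint union of the $S_a$, and let
$p\colon\Q^S\to\Q^r$ be the evident linear map. For $q\geq1$, define
the lattice
\[
N_q\;:=\;\{x\in q^{-1}\Z^S:p(x)\in\Z^r\}.
\]
These lattices form a directed system under divisibility of $q$, and we
denote their union by $N_\infty$. For a nonempty chain $c$ in $\cP$,
let $S_c$ be the union of the $S_a$ with $a\in c$, and put
$N_{q,c}=N_q\cap\Q^{S_c}$.

Let $\vd_q$ be the fan in the lattice $N_q$ whose cones are the
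positive orthants of the spaces $\R^{S_c}$, and their faces. It is a
subfan of the fan of all orthants. The map $p$ sends $N_{q,c}$ onto
$A_{\max c}$, and is an isomorphism when $c=\{a\}$. Pulling back the
multisets of Lemma \ref{diagram} along $p$ therefore defines a
multivalued character on $\vd_q$.

For $q\leq\infty$, consider the homotopy colimit of Eilenberg-Mac\,Lane
spaces
\[
\cB_q\;:=\;\hocolim_cK(N_{q,c},2).
\]
For finite $q$, its terms are the spaces $BT_\sigma$ for certain cones
of $\vd_q$, so $\cB_q$ maps to the Borel construction on $X_{\vd_q}$.
The kernel of $N_{\infty,c}\to A_{\max c}$ is a rational vector space.
Hence
\[
\cB_\infty\longrightarrow\hocolim_cK(A_{\max c},2)\;\simeq\;
\hocolim_\cP BT_a
\]
induces an isomorphism in homology with finite coefficients, and
therefore in $K$-homology with finite coefficients. The last
equivalence holds by cofinality: the poset of chains with
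$\max c\geq a$ deformation retracts onto the contractible poset of
chains in $\cP_{\geq a}$.

View each class $\zeta_a$ of Lemma \ref{diagram} as lying over the
chain $\{a\}$. By the isomorphism just established, their sum vanishes
in $E_*(\cB_\infty;\Z/D)$, and so is divisible by $D$ in
$E_*(\cB_\infty)$. Homology theories commute with directed homotopy
colimits. So there is a finite $q$, which we may take to be the same
for $K$ and $H$, such that $\sum_a\zeta_a=D\zeta$ for some
$\zeta\in E_*(\cB_q)$.

Apply Lemma \ref{extend} to $\vd_q$, and extend the multivalued
character to the resulting fan $\vs$. Suppose that $\xi$ realizes
$k\,e(\alpha^{u_1})\cdots e(\alpha^{u_m})$. Pass to the Borel
construction and pull $\xi$ back to $\cB_q$. Over the chain $\{a\}$ it
restricts to $kg_a$, so
\[
D\langle\xi,\zeta\rangle\;=\;k\sum_a\langle g_a,\zeta_a\rangle
\;=\;\pm kD/m!.
\]
Since $\langle\xi,\zeta\rangle$ is an integer, $m!$ divides $k$.
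\end{proof}

For $E=K$, this element has finite order in the cokernel by Theorem
\ref{bound}, and that order is a multiple of $m!$. A suitable multiple
of it therefore has order $m$. Together with Proposition \ref{kernel},
this proves Theorem \ref{main4}.

\section{The algebraic case}\label{alg}

Let $\Bbbk$ be a field, and let $X_{\vs,\Bbbk}$ be the toric variety of
$\vs$ over $\Bbbk$. In this section $T$ denotes the split algebraic
torus, and $\mathcal{K}^T(-)$ the nonconnective $K$-theory spectrum of
equivariant perfect complexes. On a projective toric variety,
$\mathcal{K}_0^T$ is the Grothendieck group of equivariant vector
bundles. Restriction to orbits defines
\[
\rho_\Bbbk\colon\mathcal{K}^T_0(X_{\vs,\Bbbk})\longrightarrow
P^0_K(\vs),
\]
which is the map to operational $K$-theory of \cite[Theorem 1.6]{ap}.

We use two known results. First, $\mathcal{K}^T$ of toric varieties
satisfies Mayer-Vietoris for invariant open covers, and its negative
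groups are given by Bass's construction \cite{kr}, \cite{hk}. Second,
Au, Huang and Walker \cite[Theorem 4]{ahw} prove that, for an affine
toric scheme $U_{\sigma,R}$ over any commutative ring $R$, the line
bundles $\mathcal{O}\otimes\alpha^u$ induce isomorphisms
\begin{equation}\label{affine}
\mathcal{K}_i(R)\otimes\Z[M_\sigma]\;\cong\;
\mathcal{K}^T_i(U_{\sigma,R})
\end{equation}
for $i\geq0$. These are natural in $R$, so Bass's construction extends
them to all $i\in\Z$.

\begin{thm}\label{algebraic}
For any fan $\vs$ and any field $\Bbbk$:
\begin{enumerate}
\item[{\bf 1.}]
$\mathcal{K}^T(X_{\vs,\Bbbk})\simeq\mathcal{K}(\Bbbk)\wedge\yvs$, so
$\mathcal{K}^T_i(X_{\vs,\Bbbk})$ is the reduced
$\mathcal{K}(\Bbbk)$-homology of $\lvs$ in degree $n-1+i$, and
$\rho_\Bbbk$ is the edge homomorphism;
\item[{\bf 2.}]
the cokernel of $\rho_\Bbbk$ is annihilated by a positive integer that
depends only on $n$, and is zero when $n\leq4$.
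\end{enumerate}
\end{thm}
\begin{proof}
Consider the groupoid of the translation action of $\sigma^\perp\cap M$
on $M$; its nerve is naturally equivalent to $M_\sigma$. Send the
object $u$ to the line bundle $\mathcal{O}\otimes\alpha^u$ on
$U_{\sigma,\Bbbk}$, and each arrow to multiplication by the invertible
monomial of the appropriate weight. These functors commute with
restriction to faces. They therefore define a map of diagrams
\[
\mathcal{K}(\Bbbk)\wedge\bS[M_\sigma]\longrightarrow
\mathcal{K}^T(U_{\sigma,\Bbbk}),
\]
which is an equivalence by \eqref{affine}. By Mayer-Vietoris, the
homotopy limit of the target is $\mathcal{K}^T(X_{\vs,\Bbbk})$. So
{\bf 1} follows from Proposition \ref{duality}.

The unit $\bS\to\mathcal{K}(\Bbbk)$ shows that the image of
$\rho_\Bbbk$ contains that of the stable Hurewicz homomorphism into
$\wH_{n-1}(\lvs)$. By the Atiyah-Hirzebruch spectral sequence, the
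cokernel of the latter is annihilated by the product of the orders of
the stable stems $\pi_1^s,\dots,\pi^s_{n-2}$. If $n\leq4$, then every
class in $\wH_{n-1}(\lvs)$ is represented by a closed oriented manifold
of dimension at most $3$ \cite{thom}. Such manifolds are stably
parallelizable, so the stable Hurewicz homomorphism is surjective.
\end{proof}

Anderson and Payne also consider the nonequivariant problem. For a
complete toric variety $X$, they identify operational $K$-theory with
$\Hom(G_0(X),\Z)$, where $G_0$ is the Grothendieck group of coherent
sheaves. They prove that perfect complexes surject onto this group for
threefolds over an algebraically closed field
\cite[Theorems 1.3 and 1.4]{ap}. Surjectivity fails for the Fano
sixfold.

\begin{cor}\label{operational}
For the complex projective sixfold $X$ of Section \ref{fanosec},
neither $\rho_\C$ nor the map $\mathcal{K}_0(X)\to\Hom(G_0(X),\Z)$ is
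surjective.
\end{cor}
\begin{proof}
The map $\rho_\C$ factors through $\rho_K$, so its image omits $f$ by
Theorem \ref{fano}.

As an operational class, $f$ defines an $R(T)$-linear functional
$\chi(f\cap-)$ on $G_0^T(X)$. Since
$G_0(X)=G_0^T(X)\otimes_{R(T)}\Z$ \cite{mer}, this descends to a
functional $\varphi\colon G_0(X)\to\Z$. On each smooth surface $V_F$,
the restriction of $f$ is the class of a virtual equivariant bundle
$f_F$, and $\varphi$ restricts to $\chi(f_F\otimes-)$.

Suppose that $\xi\in\mathcal{K}_0(X)$ induces $\varphi$. The Euler
pairings on $\C P^2$ and $\C P^1\times\C P^1$ are nondegenerate, so
$\xi$ restricts to the nonequivariant class of $f_F$ on each $V_F$. The
localization calculation in the proof of Theorem \ref{fano} then gives
$\langle c_2(\xi),[V_F]\rangle=\kappa(F)$ for every $F$. This
contradicts Proposition \ref{parity}.
\end{proof}

\begin{rem}
If $\Bbbk$ has characteristic $2$, then the Fano matroid is represented
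by a point of the Grassmannian of $3$-planes in $\Bbbk^7$. The orbit
map of that point extends equivariantly to $X_{\vs,\Bbbk}$, and a twist
of the tautological bundle pulls back to a bundle that realizes $f$. So
the image of $\rho_\Bbbk$ depends on the ground field, although its
target does not.
\end{rem}

\end{document}
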